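# A short proof of the equivariant recognition principle and the Barratt–Priddy–Quillen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group. Guillou and May proved that their operadic infinite loop space machine group completes every genuine $E_\infty$ $G$-space. They deduced the equivariant Barratt–Priddy–Quillen theorem and the tom Dieck splitting. Their proof rests on the unstable equivariant approximation theorem, which is proved by manifold methods. We derive all three results from one elementary description of the fixed points of a free $E_\infty$ $G$-space.

## 1. Introduction

### The theorem

Spaces are compactly generated weak Hausdorff. As usual, basepoints and the identity operations of operads are assumed nondegenerate. An *equivalence* is a $G$-map that is a weak equivalence on all fixed point spaces. A $G$-space is *$G$-connected* if all its fixed point spaces are path connected.

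Let $\rho$ be the regular representation, let $U=\rho^{\oplus\infty}$, and let $V$ range over the finite-dimensional subrepresentations of $U$. For a $G$-prespectrum $T$, put $\Omega^\infty T=\operatorname{colim}_V\Omega^VT(V)$. Put $\Sigma_G^\infty X=\{\Sigma^VX\}$ and $Q=\Omega^\infty\Sigma^\infty_G$.

An *$E_\infty$ operad* is an operad $\mathcal C$ of $G$-spaces such that $\mathcal C(0)=*$, each $\mathcal C(j)$ is the total space of a principal $\Sigma_j$-bundle, and $\mathcal C(j)^\Lambda$ is weakly contractible whenever $\Lambda\le G\times\Sigma_j$ meets $\Sigma_j$ trivially. We write $\mathbf C$ for its monad on based $G$-spaces and $\eta$ for the unit.

We recall the machine of [GM]. A point of the Steiner operad $\mathcal K_V(j)$ is a $j$-tuple of paths $h_i$ of distance-reducing embeddings $V\to V$ such that $h_i(1)=\mathrm{id}$ and the $h_i(0)$ have disjoint images. This operad acts naturally on $V$-fold loop spaces, compatibly with inclusions $V\subset W$. Put $\mathcal K_U=\bigcup_V\mathcal K_V$.

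Fix an $E_\infty$ operad $\mathcal C$ with a map to $\mathcal K_U$, and let $\mathcal C_V$ be the preimage of $\mathcal K_V$. An arbitrary $E_\infty$ operad $\mathcal O$ is handled by taking $\mathcal C=\mathcal O\times\mathcal K_U$ (see §6).

Let $\alpha_V\colon\mathbf C_VX\to\Omega^V\Sigma^VX$ be the $\mathcal C_V$-map extending the unit, and let $\alpha\colon\mathbf CX\to QX$ be the colimit of these maps. The adjoint of $\alpha_V$ is a right action of $\mathbf C_V$ on $\Sigma^V$. For a $\mathcal C$-space $Y$, the machine is the prespectrum
$$\mathbb EY(V)=B(\Sigma^V,\mathbf C_V,Y)=\bigl|\,[q]\mapsto\Sigma^V\mathbf C_V^qY\,\bigr|.$$

For an $\mathcal O$-space $Y$, this underlies the orthogonal $G$-spectrum of [GM, Definition 2.7]. In general its spectrification is the Lewis–May $G$-spectrum of [GM, Definition 2.11], because colimits commute. The adjoint structure maps are inclusions, so spectrification changes neither $\Omega^\infty$ nor the homotopy groups. Thus we treat both machines at once.

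There are natural $\mathcal C$-maps
$$Y\xleftarrow{\ \varepsilon\ }B(\mathbf C,\mathbf C,Y)\xrightarrow{\ \bar\alpha\ }B(Q,\mathbf C,Y)\xrightarrow{\ \zeta\ }\Omega^\infty\mathbb EY.$$
An extra degeneracy gives a $G$-homotopy inverse $\nu$ to $\varepsilon$. Put $\xi=\zeta\bar\alpha\nu$.

A Hopf $G$-map is a *group completion* if, on each fixed point space, it induces the Grothendieck construction on $\pi_0$ and localization at $\pi_0$ on homology with any field coefficients. By Whitehead's theorem, a group completion with grouplike source is an equivalence.

**Theorem** ([GM, Theorems 2.13, 6.1 and 6.5]).

**(a) Recognition.** *For every $\mathcal C$-space $Y$, the map $\zeta$ is an equivalence and $\xi\colon Y\to\Omega^\infty\mathbb EY$ is a group completion.*

**(b) Barratt–Priddy–Quillen.** *Let $X$ be a based $G$-space and $\mathcal C\to\mathcal O$ a map of $E_\infty$ operads. The map $\omega\colon\Sigma^\infty_GX\to\mathbb E(\mathbf OX)$ induced by $X\to\mathbf OX$ is a stable equivalence, and $\alpha\colon\mathbf CX\to QX$ is a group completion.*

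**(c) tom Dieck splitting.** *For every based $G$-space $X$ there is a natural stable equivalence*
$$\bigvee_{(H)}\Sigma^\infty\bigl(EWH_+\wedge_{WH}X^H\bigr)\longrightarrow(\Sigma^\infty_GX)^G,$$
*where $(H)$ runs over the conjugacy classes of subgroups and $WH=N_GH/H$.*

The assertion about $\omega$ is nearly formal by itself. Its content comes from (a), so we prove the three statements together. The categorical forms of (b) are in §6.

### Previous proofs

There are three established routes to results of this kind.

1. **Configuration spaces.** Following Costenoble–Waner [CoW], Guillou and May quote the approximation theorem for $\Omega^V\Sigma^VX$ of Hauschild [H], Caruso–Waner [CaW] and Rourke–Sanderson [RS]. They note that all its known proofs are manifold theoretic. The recent operadic treatments [KMZ, J] still take it as input.

2. **Equivariant $\Gamma$-spaces.** The Segal–Shimakawa theorem [Sh] deloops special equivariant $\Gamma$-spaces. Barratt–Priddy–Quillen theorems in this setting and its global variants appear in [GMMO, HO, Sc, L]. To reach the operadic machine one also needs the comparison of May–Merling–Osorno [MMO], which goes through equivariant categories of operators.

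3. **Spectral Mackey functors.** Here there is a Barratt–Priddy–Quillen theorem [BGS] and a short comparison with $G$-spectra [CMNN, Appendix A]. This route uses $\infty$-categorical foundations, and it needs a further comparison of its input with operad algebras.

The splitting (c) is originally due to tom Dieck [tD], and to [LMS, V.11] at the spectrum level.

### What is new

The theorem is known, and the contribution is the proof. It assumes no approximation theorem, even for $G=e$. It uses no scanning or transversality, no comparison of machines, and no Wirthmüller isomorphism or geometric fixed points for $G$-spectra. Three observations make this possible.

- One can deloop $\mathbf CX$ directly by inspecting its fixed points.
- The map $\alpha$ is then an equivalence on $G$-connected spaces simply because it is natural and extends the unit. Its geometry never enters.
- The tom Dieck wedge is literally a subspace of $(\mathbf CX)^G$, and a connectivity count shows that the rest is stably negligible.

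The pattern "linearity plus a stable range" comes from the nonequivariant work of Barratt–Eccles [BE] and Segal [Se]. A cardinality filtration is also used in [HO]. The induction in §3 is an elementary space-level form of the isotropy separation used in [CMNN]. The functor $F$ in §5 models the tensor of an $E_\infty$ space with a based space; compare [BM].

Guillou and May reach (a) through results on $V$-fold loop spaces for a fixed finite-dimensional $V$ [GM, §1]. We bypass those unstable results and do not reprove them.

### Standard tools

A simplicial space is *good* if its degeneracies are closed cofibrations. We use three classical facts. The first two are nonequivariant, and the third is a cofinality argument.

**(R)** Realization of good simplicial spaces preserves levelwise weak equivalences [Se, Appendix A]. It also preserves levelwise homotopy pullbacks of diagrams $A_\bullet\to B_\bullet\leftarrow D_\bullet$ in which all $B_q$ and $D_q$ are path connected [BF, Theorem B.4].

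**(GC)** Let $M$ be a functor from finite based sets to spaces, with $M(*)=*$, such that every $M(S\vee S')\to M(S)\times M(S')$ is a weak equivalence. If $M(S^1_\bullet)$ is good, then $M(S^0)\to\Omega|M(S^1_\bullet)|$ is a group completion for the product induced by the fold map. This is the group completion theorem [Se, §4], [McS].

**(S)** Suspension is bijective on stable homotopy classes. That is, $T\to\Omega^V(S^V\wedge T)$ is a stable equivalence for every $G$-prespectrum $T$ [MM, §III.3].

We also use the gluing lemma and the usual point-set facts [M], [MMO, §1]:

- Fixed points commute with smash products, realization, pushouts along closed inclusions, and sequential unions of closed inclusions. Such unions are homotopy colimits.
- The monad of an operad commutes with realization and with such unions. It preserves cofibrations, and its unit is a cofibration.
- Realization of good simplicial spaces preserves levelwise cofibrations.

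In particular, the simplicial spaces built below from monads and smash products are good.

## 2. The fixed points of $\mathbf CX$

In this section and the next, $\mathcal C$ is any $E_\infty$ operad.

For a set $A$ with $j$ elements, let $\mathcal C(A)=\mathcal C(j)\times_{\Sigma_j}\operatorname{Bij}(A,\{1,\dots,j\})$ be the space of operations with inputs indexed by $A$. If $H\le G$ acts on $A$, then $\mathcal C(A)^H$ is the fixed point space of the graph of a homomorphism $H\to\Sigma_j$. It is therefore a weakly contractible free $\operatorname{Aut}_H(A)$-space.

A point of $\mathbf CX$ is an operation whose inputs are labelled by points of $X$, where inputs labelled by the basepoint are deleted. Filter $\mathbf CX$ by the number of inputs. Stage $j$ is obtained by attaching $\mathcal C(j)\times_{\Sigma_j}X^j$ along the subspace where some label is the basepoint.

Since $\Sigma_j$ acts freely, a point $[c,x]$ of $\mathcal C(j)\times_{\Sigma_j}X^j$ is $H$-fixed exactly when $c$ and $x$ are both fixed for some action of $H$ on $\{1,\dots,j\}$. This action is determined by $c$. Taking fixed points of the filtration gives the description on which everything rests.

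> **Pieces.** The space $(\mathbf CX)^H$ is built from a point by attaching, in order of increasing $|A|$, one *piece*
> $$\mathcal C(A)^H\times_{\operatorname{Aut}_H(A)}\bigl(\operatorname{Map}^H(A,X),\ \partial\bigr)$$
> for each isomorphism class of nonempty finite $H$-sets $A$. Here $\partial$ is the subspace where some label is the basepoint.

If $A=\coprod_rH/K_r$, then $(\operatorname{Map}^H(A,X),\partial)$ is the product $\prod_rX^{K_r}$ with its fat wedge. This is a cofibration pair, and the piece is its homotopy orbit pair. The gluing lemma now gives the following.

**Lemma 1 (invariance).** *The functor $\mathbf C$ preserves equivalences. A map $\mathcal C\to\mathcal O$ of $E_\infty$ operads induces equivalences $\mathbf CX\to\mathbf OX$.* ∎

**Lemma 2 (additivity).** *Let $X=\bigvee_{i\in I}X_i$, where $I$ is a finite $G$-set and $gX_i=X_{gi}$. The projections induce an equivalence $\mathbf CX\to\prod_{i\in I}\mathbf CX_i$.*

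*Proof.* Fix $H$, and let $i$ run over representatives of the $H$-orbits of $I$, with stabilizers $H_i$. We must compare $(\mathbf CX)^H$ with $\prod_i(\mathbf CX_i)^{H_i}$.

A label other than the basepoint lies in a unique wedge summand. So the pieces of $(\mathbf CX)^H$ split into smaller pieces, indexed by isomorphism classes of $H$-maps $p\colon A\to I$. Giving $p$ is equivalent to giving the $H_i$-sets $A_i=p^{-1}(i)$. The piece for $p$ is
$$\mathcal C(A)^H\times_\Gamma\Bigl(\prod_i\operatorname{Map}^{H_i}(A_i,X_i),\ \partial\Bigr),\qquad\Gamma=\prod_i\operatorname{Aut}_{H_i}(A_i).$$

The target is built from products of pieces, which we also attach in order of $|A|$. These are given by the same formula with $\prod_i\mathcal C(A_i)^{H_i}$ in place of $\mathcal C(A)^H$. On each piece, our map is induced by the map $\mathcal C(A)^H\to\prod_i\mathcal C(A_i)^{H_i}$ that deletes inputs. This is a map of weakly contractible free $\Gamma$-spaces, so the gluing lemma applies. ∎

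Let $LX\subset(\mathbf CX)^G$ be the union of the pieces for which $A$ is a single orbit. For $A=G/H$ we have $\operatorname{Aut}_G(A)\cong WH$, the space $\mathcal C(A)^G$ is a model for $EWH$, and the attaching map is constant. Hence
$$LX=\bigvee_{(H)}EWH_+\wedge_{WH}X^H,\qquad L\Sigma^kX=\Sigma^kLX.$$

**Lemma 3 (connectivity).** *Let $X$ be a based $G$-space.*

1. *If $X$ is $G$-connected, then $(\mathbf C\Sigma^VX)^H$ is $\dim V^H$-connected.*
2. *If $V=n\rho$, then $\eta\colon(\Sigma^VX)^H\to(\mathbf C\Sigma^VX)^H$ is $(2\dim V^H-1)$-connected.*
3. *The inclusion $\Sigma^kLX\subset(\mathbf C\Sigma^kX)^G$ is $(2k-1)$-connected.*

*Proof.* Up to weak equivalence, a product of $(d_r-1)$-connected spaces is obtained from its fat wedge by attaching cells of dimension at least $\sum d_r$. Homotopy orbits and pushouts preserve the connectivity of a cofibration pair. So attaching the piece for $A=\coprod_rH/K_r$ is a $(\sum d_r-1)$-connected map whenever the $K_r$-fixed points of the label space are $(d_r-1)$-connected.

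For (1), take $d_r=\dim V^{K_r}+1\ge\dim V^H+1$.

For (2), take $d_r=\dim V^{K_r}=|H/K_r|\dim V^H$, so that $\sum d_r=|A|\dim V^H$. The first stage of the filtration is $\mathcal C(1)^H_+\wedge(\Sigma^VX)^H$, and $\eta$ is a weak equivalence into it. All other pieces have $|A|\ge2$.

For (3), take $d_r=k$. Every piece outside $L\Sigma^kX$ has at least two orbits. ∎

As an $H$-complex, $S^V$ has cells $H/K\times D^m$ only for $m\le\dim V^K$. So if $f^K$ is $(\dim V^K+d)$-connected for all $K$, then $(\Omega^Vf)^H$ is $d$-connected for all $H$. Since $\dim(n\rho)^K\ge n$, parts (1) and (2) give:

**(2.1)** If $X$ is $G$-connected, then so are $\mathbf CX$ and $\Omega^V\mathbf C\Sigma^VX$.

**(2.2)** The map $\Omega^{n\rho}\eta\colon\Omega^{n\rho}\Sigma^{n\rho}X\to\Omega^{n\rho}\mathbf C\Sigma^{n\rho}X$ is $(n-1)$-connected on all fixed points.

## 3. Delooping $\mathbf CX$

The functor $\mathbf C$ is defined and continuous on all based maps, equivariant or not. So there is a $G$-map
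$$\sigma_V\colon\mathbf CX\to\Omega^V\mathbf C\Sigma^VX,\qquad\sigma_V(w)(v)=\mathbf C(v\wedge-)(w),$$
natural for all based maps. We use the same notation for other continuous functors, such as $Q$. Note that $\sigma_{V\oplus W}=\Omega^W\sigma_V\circ\sigma_W$.

**Proposition 4.** *If $X$ is $G$-connected, then $\sigma_V$ is an equivalence for every $V$.*

*Proof.* **Step 1: cofibre sequences.** Let $f\colon X'\to X$ be a $G$-map of $G$-connected spaces. We claim that
$$\mathbf CX\to\mathbf C(\operatorname{Cone}f)\to\mathbf C\Sigma X'\tag{3.1}$$
is a homotopy fibre sequence on all fixed points.

Using the simplicial interval, $X\to\operatorname{Cone}f\to\Sigma X'$ is the realization of a sequence of simplicial $G$-spaces given in degree $q$ by
$$X\to X\vee(X')^{\vee q}\to(X')^{\vee q}.$$
Apply $\mathbf C$. By Lemma 2, the result in each degree is equivalent to a product fibration. Its terms are $G$-connected by (2.1). So (R) proves the claim.

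Take $f=\mathrm{id}$, whose cone is $[0,1]\wedge X$ with $[0,1]$ based at $0$. Send $w\in\mathbf C([0,1]\wedge X)$ to the path
$$t\mapsto\mathbf C(s\wedge x\mapsto ts\wedge x)(w)$$
in $\mathbf C\Sigma X$. This maps (3.1) to the path fibration of $\mathbf C\Sigma X$. Both total spaces are contractible, and the map on fibres is $\sigma_{\mathbb R}$. Hence $\sigma_{\mathbb R}$ is an equivalence.

Splitting off trivial summands, we may now assume that $V^G=0$ and $V\ne0$. By induction on $|G|$, we may assume that $\sigma_V^H$ is a weak equivalence for all proper subgroups $H$ and all $G$-connected $X$.

Let $\mathcal D$ be the class of $G$-connected $X$ for which $\sigma_V^G$ is a weak equivalence. It contains the point. It is closed under equivalences and, by compactness, under sequential unions of cofibrations.

The map $\sigma_V^G$ compares the $G$-fixed points of (3.1) with $(\Omega^V-)^G$ of the same sequence for $\Sigma^Vf$. Both are homotopy fibre sequences, and all six spaces are connected by (2.1). Apply the five lemma. The case $f=\mathrm{id}$ shows that $X'\in\mathcal D$ if and only if $\Sigma X'\in\mathcal D$. The general case then shows:

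**(3.2)** If two of $X'$, $X$ and $\operatorname{Cone}f$ lie in $\mathcal D$, so does the third.

**Step 2: proper isotropy.** Let $X$ be $G$-connected and let $H\ne G$. By Lemma 2 and naturality, the map $\sigma_V$ for $G/H_+\wedge X$ is equivalent to
$$\operatorname{Map}(G/H,\sigma_V)\colon\operatorname{Map}(G/H,\mathbf CX)\to\operatorname{Map}(G/H,\Omega^V\mathbf C\Sigma^VX).$$
On $G$-fixed points this is $\sigma_V^H$. So $G/H_+\wedge X\in\mathcal D$.

The unit spheres $S(mV)$ are finite $G$-complexes without $G$-fixed points. Induction over their cells, using (3.2), gives $S(mV)_+\wedge X\in\mathcal D$. Passing to the union gives $S(\infty V)_+\wedge X\in\mathcal D$.

**Step 3: the cofibre.** The cone of $S(\infty V)_+\wedge X\to X$ is $Z=S^{\infty V}\wedge X$. By (3.2), it remains to show that $Z\in\mathcal D$. Note that $Z^H$ is contractible whenever $V^H\ne0$. Consider
$$(\mathbf CZ)^G\xrightarrow{\ \sigma_V\ }(\Omega^V\mathbf C\Sigma^VZ)^G\xrightarrow{\ \mathrm{ev}_0\ }(\mathbf C\Sigma^VZ)^G.$$

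The composite is induced by the inclusion $Z\to\Sigma^VZ$ at $0\in V$. On $H$-fixed points, this inclusion is a homeomorphism if $V^H=0$ and a map of contractible spaces otherwise. So the composite is a weak equivalence by Lemma 1.

The sphere $S^V$ is obtained from $\{0,\infty\}$ by attaching cells $G/H\times D^m$ with $V^H\ne0$. For such $H$, the map $\Sigma^VZ\to*$ is an $H$-equivalence, so $(\mathbf C\Sigma^VZ)^H$ is weakly contractible. Hence $\mathrm{ev}_0$ is a weak equivalence, and therefore so is $\sigma_V^G$. ∎

## 4. Approximation and the tom Dieck splitting

**Proposition 5.** *If $X$ is $G$-connected, then $\alpha\colon\mathbf CX\to QX$ is an equivalence.*

*Proof.* The map $\alpha$ extends the unit and is natural for all based maps. So for $V=n\rho$ the following diagram commutes:
$$\begin{array}{ccccc}
\mathbf CX&\xrightarrow{\ \sigma_V\ }&\Omega^V\mathbf C\Sigma^VX&\xleftarrow{\ \Omega^V\eta\ }&\Omega^V\Sigma^VX\\
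\big\downarrow{\scriptstyle\alpha}&&\big\downarrow{\scriptstyle\Omega^V\alpha}&&\big\Vert\\
QX&\xrightarrow{\ \sigma_V\ }&\Omega^VQ\Sigma^VX&\xleftarrow{\ \Omega^V\eta\ }&\Omega^V\Sigma^VX.
\end{array}$$
Apply $\pi_q^H$ and take the colimit over $n$ along the maps $\sigma_\rho$. The two top maps become isomorphisms, by Proposition 4 and (2.2).

The bottom middle term becomes
$$\operatorname{colim}_{n,m}\ \pi_q^H\,\Omega^{n\rho}\Omega^{m\rho}(S^{n\rho}\wedge X\wedge S^{m\rho}),$$
and the two bottom maps are the inclusions of the axes $n=0$ and $m=0$. By (S), once we have taken the colimit in either variable, the transition maps in the other variable are isomorphisms. So both bottom maps become isomorphisms too. Hence $\pi_q^H\alpha$ is an isomorphism. ∎

**Proof of (c).** The composite $LX\subset(\mathbf CX)^G\to(QX)^G$ is adjoint to a map of spectra $\Sigma^\infty LX\to(\Sigma_G^\infty X)^G$. By naturality of $\alpha$, its effect on $\pi_q$ is the colimit over $k$ of
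$$\pi_{q+k}(\Sigma^kLX)\to\pi_{q+k}\bigl((\mathbf C\Sigma^kX)^G\bigr)\xrightarrow{\ \alpha\ }\pi_{q+k}\bigl((Q\Sigma^kX)^G\bigr)\cong\pi_q^G(\Sigma^\infty_GX).$$
For large $k$, the first map is an isomorphism by Lemma 3(3), and the second is an isomorphism by Proposition 5. ∎

## 5. Recognition and the Barratt–Priddy–Quillen theorem

We need to commute loops with realization. The following lemma is due to Hauschild (see [CoW]), and we include a proof.

**Lemma 6.** *Let $Z_\bullet$ be a good simplicial based $G$-space such that each $Z_q^H$ is $(\dim V^H-1)$-connected. Then $\Omega^VZ_\bullet$ is good, and $|\Omega^VZ_\bullet|\to\Omega^V|Z_\bullet|$ is an equivalence.*

*Proof.* Mapping out of a compact based space preserves NDR pairs: compose with the deformation, and take the maximum of the function that defines the neighbourhood. So all simplicial mapping spaces in this proof are good.

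By restriction to subgroups, it suffices to treat $G$-fixed points. Let $P$ be a finite based $G$-complex whose cells $G/H\times D^m$ all satisfy $m\le\dim V^H$; the sphere $S^V$ is an example. We show that
$$|\operatorname{Map}_*^G(P,Z_\bullet)|\to\operatorname{Map}_*^G(P,|Z_\bullet|)$$
is a weak equivalence, by induction on the dimension of $P$ and then on the number of cells.

In dimension zero, both sides are the same product of spaces $|Z_\bullet^H|$. Otherwise write $P=P'\cup(G/H\times D^m)$ with $m=\dim P\ge1$. Then $\operatorname{Map}_*^G(P,Z_q)$ is the homotopy pullback of
$$\operatorname{Map}_*^G(P',Z_q)\to\operatorname{Map}(S^{m-1},Z_q^H)\leftarrow\operatorname{Map}(D^m,Z_q^H).$$
The last two spaces are path connected, because $Z_q^H$ is $(m-1)$-connected. The claim holds by induction for $P'$, for $(G/H\times S^{m-1})_+$, and for $(G/H\times D^m)_+\simeq G/H_+$. By (R), it holds for $P$. ∎

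Let $X$ be a based $G$-space. The monad $\mathbf C$ acts on the right of the functor $\mathbf C(X\wedge-)$. The action is the $\mathcal C$-map
$$\mathbf C(X\wedge\mathbf CZ)\to\mathbf C(X\wedge Z)$$
that sends a generator $x\wedge w$ to $\mathbf C(x\wedge-)(w)$. The same formula applies to $\mathbf C_V$. For a $\mathcal C$-space $Y$, put
$$F(X)=B(\mathbf C(X\wedge-),\mathbf C,Y)=\bigl|\,[q]\mapsto\mathbf C(X\wedge\mathbf C^qY)\,\bigr|.$$
This is a continuous functor from based $G$-spaces to $\mathcal C$-spaces, and $F(S^0)=B(\mathbf C,\mathbf C,Y)$.

The map $\alpha_V\colon\mathbf C_V(X\wedge Z)\to\Omega^V(X\wedge\Sigma^VZ)$ respects the right $\mathbf C_V$-actions in the variable $Z$. Indeed, the two maps $\mathbf C_V(X\wedge\mathbf C_VZ)\to\Omega^V(X\wedge\Sigma^VZ)$ to be compared are $\mathcal C_V$-maps. Both send the generator $x\wedge w$ to the loop $v\mapsto x\wedge\alpha_V(w)(v)$. We therefore obtain maps
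$$|\mathbf C_V(X\wedge\mathbf C_V^\bullet Y)|\to|\Omega^V(X\wedge\Sigma^V\mathbf C_V^\bullet Y)|\to\Omega^V(X\wedge\mathbb EY(V)).\tag{5.1}$$
The colimit of the composite over $V$ is a natural $\mathcal C$-map
$$\Phi_X\colon F(X)\to\Omega^\infty(X\wedge\mathbb EY),\qquad\text{with }\ \Phi_{S^0}=\zeta\bar\alpha.$$

**Proposition 7.** *The map $\zeta$ is an equivalence. If $X$ is $G$-connected, then $\Phi_X$ is an equivalence.*

*Proof.* By Lemma 6, the second map of (5.1) is an equivalence for every $X$. For $X=S^0$, its colimit is $\zeta$.

In simplicial degree $q$, the colimit of the first map is $\alpha\colon\mathbf C(X\wedge\mathbf C^qY)\to Q(X\wedge\mathbf C^qY)$. If $X$ is $G$-connected, this is an equivalence by Proposition 5. Replace the colimits over $V=n\rho$ by mapping telescopes, which preserve goodness and commute with realization, and apply (R). ∎

**Proof of (a).** Fix $H$. On finite based sets, the functor $M(S)=F(S)^H$ satisfies the hypotheses of (GC), by Lemma 2 in each simplicial degree and (R). Since $F$ commutes with realization, $|M(S^1_\bullet)|=F(S^1)^H$. So (GC) says that $\sigma_{\mathbb R}\colon F(S^0)\to\Omega F(S^1)$ is a group completion.

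The products used in (GC) agree with the operadic product given by any $c\in\mathcal C(2)^G$. On the loop space, this is the Eckmann–Hilton argument. For $F(S^0)$, let $i_1,i_2\colon F(S^0)\to F(S^0\vee S^0)$ be induced by the two inclusions. Then $(y,y')\mapsto c(i_1y,i_2y')$ is a homotopy section of $F(S^0\vee S^0)\to F(S^0)^2$, and the fold map takes it to $c(y,y')$.

By naturality of $\Phi$, we have a commutative square of $\mathcal C$-maps
$$\begin{array}{ccc}
F(S^0)&\xrightarrow{\ \sigma_{\mathbb R}\ }&\Omega F(S^1)\\
\big\downarrow{\scriptstyle\zeta\bar\alpha}&&\big\downarrow{\scriptstyle\Omega\Phi_{S^1}}\\
\Omega^\infty\mathbb EY&\xrightarrow{\ \sigma_{\mathbb R}\ }&\Omega\,\Omega^\infty(S^1\wedge\mathbb EY).
\end{array}$$
The right map is an equivalence by Proposition 7, and the bottom map is an equivalence by (S). Hence $\zeta\bar\alpha$ is a group completion, and so are $\bar\alpha$ and $\xi$. ∎

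**Proof of (b).** Take $Y=\mathbf OX$. For $k\ge0$, the map $X\to Y$ and the inclusion of $0$-simplices give a commutative square of $\mathcal C$-maps
$$\begin{array}{ccc}
\mathbf C(S^k\wedge X)&\longrightarrow&F(S^k)\\
\big\downarrow{\scriptstyle\alpha}&&\big\downarrow{\scriptstyle\Phi_{S^k}}\\
Q(S^k\wedge X)&\xrightarrow{\ \Omega^\infty(S^k\wedge\omega)\ }&\Omega^\infty(S^k\wedge\mathbb EY).
\end{array}$$
The top map factors as
$$\mathbf C(S^k\wedge X)\to B(\mathbf C(S^k\wedge-),\mathbf C,\mathbf CX)\to B(\mathbf C(S^k\wedge-),\mathbf C,\mathbf OX).$$
The first factor is an equivalence by an extra degeneracy. The second is an equivalence by Lemma 1 and (R).

For $k\ge1$, both vertical maps are equivalences by Propositions 5 and 7, so the bottom map is one too. By (S), $\omega$ induces an isomorphism on $\pi_q^H$ for all $q\ge-k$. Since $k$ is arbitrary, $\omega$ is a stable equivalence.

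For $k=0$, both horizontal maps are now equivalences, and the right map is a group completion by (a). So $\alpha$ is a group completion. ∎

## 6. Arbitrary operads and categorical input

**The operad $\mathcal O\times\mathcal K_U$ is $E_\infty$.** This is an equivariant form of a result of Steiner [St], and it can be checked directly. The symmetric groups act freely. So it suffices to show, for each finite $H$-set $A$ and each $V$, that $\mathcal K_V(A)^H\to\mathcal K_{V\oplus W}(A)^H$ is null-homotopic with nonempty target for some $W\perp V$.

Choose $W\subset U$ orthogonal to $V$ and an $H$-map $a\mapsto w_a$ from $A$ to $W$ whose values are at mutual distance at least $2$. Then
$$k_a(t)(w)=(1-t)w_a+\frac{w}{1+(1-t)|w|}$$
defines a point $k\in\mathcal K_W(A)^H$. Shrinking paths to their endpoint, in one factor at a time, gives homotopies
$$(h_a\times\mathrm{id})_a\simeq(h_a\times k_a)_a\simeq(\mathrm{id}\times k_a)_a.$$
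During each homotopy, the other factor keeps the images disjoint. This is the required null-homotopy.

**Categorical forms of (b).** Let $\mathsf U$ be a countable $G$-set with infinitely many copies of each orbit. A category is *chaotic* if it has exactly one morphism between any two objects. In [GM], the categories $\mathcal P_G(j)$, $\mathcal V_G(j)$ and $\widetilde{\mathcal E}(j)$ are the chaotic categories whose objects are, respectively,

- the functions $G\to\Sigma_j$;
- the injections $\{1,\dots,j\}\times\mathsf U\to\mathsf U$;
- the injections $\{1,\dots,j\}\to\mathsf U$.

In each case $\Sigma_j$ acts freely. Every subgroup of $G\times\Sigma_j$ that meets $\Sigma_j$ trivially fixes an object, so its fixed category is chaotic and contractible. In particular, $B\mathcal P_G$ and $B\mathcal V_G$ are $E_\infty$ operads.

Let $X$ be an unbased $G$-space, and put $\mathbb K_G=\mathbb EB$. The free genuine permutative $G$-category on $X$ is $\mathbb P_G(X_+)=\coprod_j\mathcal P_G(j)\times_{\Sigma_j}X^j$. Since the actions are free, its classifying space is $\mathbf O(X_+)$ for $\mathcal O=B\mathcal P_G$. So (b) gives [GM, Theorem 6.2]:
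$$\Sigma^\infty_GX_+\xrightarrow{\ \simeq\ }\mathbb K_G\mathbb P_G(X_+).$$
The same holds for the free $\mathcal V_G$-category $\mathbb V_G(X_+)$.

The category of finite subsets of $\mathsf U$ over $X$ is $\mathcal E_G(X)=\coprod_j\widetilde{\mathcal E}(j)\times_{\Sigma_j}X^j$. Restricting injections to a chosen fixed point of $\mathsf U$ gives a map of $\mathcal V_G$-categories $\mathbb V_G(X_+)\to\mathcal E_G(X)$. By the fixed point description of §2, the induced map of classifying spaces only replaces one contractible free $\operatorname{Aut}_H(A)$-space by another. It is therefore an equivalence.

Finally, $\mathbb E$ takes equivalences to stable equivalences, by Lemma 1, (R) and Proposition 7 with $X=S^k$. This gives [GM, Theorem 9.9]:
$$\Sigma^\infty_GX_+\xrightarrow{\ \simeq\ }\mathbb K_G\mathbb V_G(X_+)\xrightarrow{\ \simeq\ }\mathbb K_G\mathcal E_G(X).$$
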